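\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}

\title[Universal desingularization of multiple zeta-functions]{The universal and shortest desingularization of multiple zeta-functions}
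\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11M41}
\keywords{Multiple zeta-function, desingularization, difference operator, Catalan number.}

\begin{abstract}
Furusho, Komori, Matsumoto and Tsumura found a finite combination of shifted multiple zeta-functions of the generalized Euler-Zagier type, with polynomial coefficients, which is entire. We determine all such combinations, allowing arbitrary complex shifts. They are generated by one explicit entire function. In depth $r$ its number of terms is the Catalan number $C_r$, which is exponentially smaller than in the known formula. We prove that this number is optimal, and that for $r\geqslant 3$ the optimal combination is unique up to a shift and a polynomial factor. For integer shifts the classification extends to a class of Hurwitz-Lerch type series which includes the zeta-functions of all root systems.
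\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix $\gamma_1,\ldots,\gamma_r\in\CC$ with positive real parts. The {\bf multiple zeta-function of the generalized Euler-Zagier type} is
\begin{equation}\label{EZ}
\zeta_r(s)=\zeta_r(s_1,\ldots,s_r;\gamma_1,\ldots,\gamma_r)=\sum_{m_1,\ldots,m_r\geqslant1}\ \prod_{j=1}^r(m_1\gamma_1+\cdots+m_j\gamma_j)^{-s_j}.
\end{equation}
The series converges absolutely when all $\Re s_j>1$. It continues meromorphically to $\CC^r$, with singularities on hyperplanes (Matsumoto \cite[Theorem 1]{Ma}). For $\gamma_1=\cdots=\gamma_r=1$ the continuation was obtained by Zhao \cite{Zh} and by Akiyama, Egami and Tanigawa \cite{AET}. When $r\geqslant2$ there are infinitely many singular hyperplanes.

Furusho, Komori, Matsumoto and Tsumura \cite{FKMT1} discovered that a finite sum can cancel all of them. They defined an entire function $\zeta_r^{\rm des}$, and their main theorem \cite[Theorem 3.8]{FKMT1} writes it in the form
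\begin{equation}\label{comb}
\sum_{a}p_a(s)\,\zeta_r(s+a),\qquad p_a\in\CC[s_1,\ldots,s_r],
\end{equation}
with $a$ in a finite subset of $\ZZ^r$. Their formula has $3$ terms for $r=2$ and $11$ terms for $r=3$. In \cite[Theorems 2.2 and 2.7]{FKMT2} they extended the construction to series of Hurwitz-Lerch type. Later Komiyama \cite{Ko} related the values of $\zeta_r^{\rm des}$ to renormalized values, and Komiyama and Shinohara \cite{KS} proved shuffle product formulas at integer points. These papers study one entire combination for each zeta-function, and leave the following problem open.

\begin{problem}\label{prob}
Which finite sums \eqref{comb}, with $a\in\CC^r$, are entire? How few terms can a non-zero entire sum have?
\end{problem}

We solve this problem completely. Let $\Lambda_r$ be the set of vectors $l=(l_1,\ldots,l_r)$ of non-negative integers with $l_1+\cdots+l_j\leqslant j$ for $j<r$ and $l_1+\cdots+l_r=r$. These vectors encode Dyck paths, so their number is the Catalan number $C_r=\frac1{r+1}\binom{2r}{r}$. With the Pochhammer symbol $(x)_n=\Gamma(x+n)/\Gamma(x)$, put
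\begin{equation}\label{Xi}
\Xi_r(s)=\sum_{l\in\Lambda_r}\Biggl(\prod_{j=1}^r\binom{j-l_1-\cdots-l_{j-1}}{l_j}(s_j)_{l_j}\Biggr)\zeta_r(s+l).
\end{equation}
For instance,
\[
\Xi_2(s_1,s_2)=s_1s_2\,\zeta_2(s_1+1,s_2+1)+s_2(s_2+1)\,\zeta_2(s_1,s_2+2).
\]
Our first main result is that $\Xi_r$ is universal: \emph{a sum \eqref{comb} is entire if and only if it is a finite sum $\sum_bq_b(s)\Xi_r(s+b)$ with polynomials $q_b$} (Theorem \ref{T-all}). The function $\zeta_r^{\rm des}$ is an alternating sum of $2^{r-1}$ shifts of $\Xi_r$.

Our second main result is that $\Xi_r$ is shortest: \emph{every non-zero entire sum \eqref{comb} has at least $C_r$ terms, and for $r\geqslant3$ equality holds only for the sums $p(s)\Xi_r(s+a)$} (Theorem \ref{T-short}). With fewer terms, infinitely many singular hyperplanes remain (Corollary \ref{C-inf}). For comparison, we show in Proposition \ref{P-Sch} that the formula of \cite{FKMT1} has $1,3,11,45,197,\ldots$ terms, with growth rate $3+2\sqrt2$. The optimal numbers are $1,2,5,14,42,\ldots$, with growth rate $4$.

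Section \ref{S-op} sets up the operators that we use. The two main results are proved in Sections \ref{S-all} and \ref{S-short}. In Section \ref{S-HL} we classify the entire combinations with integer shifts for a wide class of Hurwitz-Lerch type series, including the Mordell-Tornheim zeta-functions and the zeta-functions of root systems (Theorem \ref{T-HL}). Section \ref{S-ex} gives examples. Two of them show that neither main result extends to all series of Hurwitz-Lerch type.

\section{Difference operators and Mellin transforms}\label{S-op}

This section recalls the classical correspondence between difference and differential operators. Let $\NN$ and $\NN_0$ denote the positive and the non-negative integers. For $z\in\CC^d$ we write $\wt z=z_1+\cdots+z_d$. We put $\one=(1,\ldots,1)$, denote the unit vectors by $e_j$, and use multi-index notation such as $(s)_a=\prod_j(s_j)_{a_j}$. Complex powers are principal values.

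\begin{definition}
For $a\in\CC^d$ let $(T^aF)(s)=F(s+a)$, and put $T_j=T^{e_j}$. Let $\cA$ be the ring of finite sums
\[
P=\sum_{a\in\CC^d}p_a(s)T^a,\qquad p_a\in\CC[s_1,\ldots,s_d],
\]
in which $T^ap(s)=p(s+a)T^a$. Let $\cA_\ZZ$ be the subring in which only $a\in\ZZ^d$ occur. The {\bf length} $\#P$ is the number of non-zero $p_a$, and the {\bf degree} of $P$ is their largest total degree.
\end{definition}

The parts of top degree multiply as in the group ring of the torsion-free group $\CC^d$ over $\CC[s]$, which is an integral domain. Hence degrees add, and $\cA$ has no zero divisors. The operators
\[
\tau_j=s_jT_j\qquad(1\leqslant j\leqslant d)
\]
commute with each other, and $\tau^n=(s)_nT^n$ for $n\in\NN_0^d$.

Let $\cS$ be the space of functions of $t=(t_1,\ldots,t_d)$ which are holomorphic near $[0,\infty)^d$ and whose derivatives of every order are $O(e^{-\eta\wt t})$ on $[0,\infty)^d$ for some $\eta>0$. Call a non-zero linear form {\bf admissible} if each of its non-zero coefficients has positive real part. If such a form $\ell$ involves $t_j$, then $|\ell(t)|\gg t_j$ on $[0,\infty)^d$. Let $\cK$ be the space of quotients of elements of $\cS$ by products of admissible forms. It is stable under $t_j$ and $\partial_j=\partial/\partial t_j$.

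For $K\in\cK$ the integral
\[
\cM[K](s)=\int_{(0,\infty)^d}K(t)\prod_{j=1}^d\frac{t_j^{s_j-1}\,dt_j}{\Gamma(s_j)}
\]
converges when all $\Re s_j$ are large. The relation $\Gamma(x+1)=x\Gamma(x)$ and integration by parts give
\begin{equation}\label{dict}
\cM[t_jK]=\tau_j\cM[K],\qquad \cM[\partial_jK]=-T_j^{-1}\cM[K].
\end{equation}
A function defined for large $\Re s_j$ is called entire if it extends to an entire function.

\begin{lemma}\label{L-ent}
If $G\in\cS$, then $\cM[G]$ is entire, and $\cM[G](-n)=((-\partial)^nG)(0)$ for $n\in\NN_0^d$.
\end{lemma}

\begin{proof}
By \eqref{dict} we have $\cM[G](s)=\cM[(-\partial)^{n+\one}G](s+n+\one)$. The integral on the right is holomorphic for $\Re s_j>-n_j-1$. At $s=-n$ it is the integral of $(-\partial)^{n+\one}G$, which equals $((-\partial)^nG)(0)$.
\end{proof}

\section{Entire combinations of multiple zeta-functions}\label{S-all}

In this section and the next one we take $d=r$. Put
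\[
L_j=m_1\gamma_1+\cdots+m_j\gamma_j,\qquad y_j=t_j+\cdots+t_r,\qquad D_j=\tau_j+\cdots+\tau_r,
\]
with $L_0=0$. Note that $|L_j|\asymp\Re L_j\asymp m_1+\cdots+m_j$. Since $\sum_jm_j\gamma_jy_j=\sum_jL_jt_j$, termwise integration gives the well-known formula
\begin{equation}\label{int}
\zeta_r=\cM\Bigl[\prod_{j=1}^r\frac1{e^{\gamma_jy_j}-1}\Bigr]\qquad(\Re s_j>1).
\end{equation}

\begin{definition}
Put $\Delta=D_1D_2\cdots D_r$. We call $\Xi_r=\Delta\zeta_r$ the {\bf universal desingularization} of $\zeta_r$.
\end{definition}

This agrees with \eqref{Xi}. Indeed, to obtain $\tau^l$ from $D_1\cdots D_r$ we choose, for $j=1,2,\ldots$ in turn, $l_j$ factors among those of $D_1,\ldots,D_j$ which have not yet been used.

\begin{proposition}\label{P-Xi}
The function $\Xi_r$ is entire, and
\begin{equation}\label{values}
\sum_{n\in\NN_0^r}\Xi_r(-n)\frac{(-t)^n}{n!}=\prod_{j=1}^r\frac{y_j}{e^{\gamma_jy_j}-1}.
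\end{equation}
With the convention $T_0^{-1}=0$, we have
\begin{equation}\label{des}
\zeta_r^{\rm des}=\prod_{j=1}^r\bigl(T_{j-1}^{-1}-T_j^{-1}\bigr)\,\Xi_r.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{dict} and \eqref{int}, $\Xi_r$ is the transform of the right-hand side of \eqref{values}. That function lies in $\cS$, because $y_1=\wt t$. So Lemma \ref{L-ent} gives the first two assertions.

It is shown in the proof of \cite[Theorem 3.8]{FKMT1} that $\zeta_r^{\rm des}=\cM[\prod_jE(\gamma_jy_j)]$, where $E(y)$ is the derivative of $y/(e^y-1)$. This product is obtained from the right-hand side of \eqref{values} by applying $\prod_j\partial/\partial y_j=\prod_j(\partial_j-\partial_{j-1})$, where $\partial_0=0$. Now \eqref{des} follows from \eqref{dict}.
\end{proof}

\begin{theorem}\label{T-all}
Let $P\in\cA$. Then $P\zeta_r$ is entire if and only if $P=Q\Delta$ for some $Q\in\cA$. In this case $P\zeta_r=Q\Xi_r$, and $Q$ is uniquely determined by the function $P\zeta_r$.
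\end{theorem}

We prepare three lemmas. The first one says that a function has at most one expression \eqref{comb}.

\begin{lemma}\label{L-free}
If $P\in\cA$ and $P\zeta_r=0$, then $P=0$.
\end{lemma}

\begin{proof}
We use twice the following fact. A non-zero finite sum $\sum_kc_ke^{i\theta_ku}$ with distinct real $\theta_k$ does not tend to $0$ as $u\to+\infty$, since its mean square is $\sum|c_k|^2$.

Write $P=\sum p_aT^a$ and $L(m)^{-s}=\prod_jL_j^{-s_j}$. Then
\[
P\zeta_r(s)=\sum_{m\in\NN^r}f_m(s)L(m)^{-s},\qquad f_m(s)=\sum_ap_a(s)L(m)^{-a}.
\]
Suppose that some polynomial $f_m$ is non-zero. Avoiding countably many null sets, choose $v\in(0,\infty)^r$ such that the numbers $\lambda_m=\sum_jv_j\log L_j$ are distinct and $f_m(v)\neq0$ whenever $f_m\ne0$. Put $s=uv$ and let $u\to+\infty$. We have $\Re\lambda_m\to\infty$ as $\wt m\to\infty$. So, among the $m$ with $f_m\neq0$, a finite number attain the least value $\mu$ of $\Re\lambda_m$. By absolute convergence the other terms contribute $o(e^{-\mu u})$. Let $N$ be the largest degree in $u$ of $f_m(uv)$ for the minimizing $m$. Multiplying by $u^{-N}e^{\mu u}$, we contradict the fact above. Thus all $f_m$ vanish.

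It remains to show that the functions $m\mapsto L(m)^{-a}$ on $\NN^r$ are linearly independent. Only $L_r$ involves $m_r$. By induction it is therefore enough to show, for fixed $L_{r-1}$, that the sequences $(L_{r-1}+n\gamma_r)^{-b}$ with $b\in\CC$ are independent. Such a sequence is $\gamma_r^{-b}n^{-b}(1+o(1))$. In a non-trivial relation, the exponents $b$ of least real part would give a non-zero sum $\sum c_ke^{i\theta_ku}$ tending to $0$ along $u=\log n$. By uniform continuity it would tend to $0$ as $u\to+\infty$, which is impossible.
\end{proof}

We shall remove the factors $D_r,D_{r-1},\ldots$ from $P$ one at a time. For the next two lemmas fix $j$ with $1\leqslant j\leqslant r$. Write $s=(s',s_j,s'')$, where $s'=(s_1,\ldots,s_{j-1})$ and $s''=(s_{j+1},\ldots,s_r)$, and split other vectors in the same way. Put
\[
G(t'')=\prod_{i>j}\frac{y_i}{e^{\gamma_iy_i}-1}=\sum_{n\in\NN_0^{r-j}}g_n(t'')^n,\qquad b_\nu(s'')=\sum_{\wt n=\nu}g_n\,(s'')_n.
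\]
We allow $\nu\in\CC$, so that $b_\nu=0$ unless $\nu\in\NN_0$. For $j=r$ we have $G=b_0=1$, and the other $b_\nu$ vanish. Finally put
\[
Y=D_{j+1}\cdots D_r\,\zeta_r,\qquad \rho(s)=\zeta_{j-1}(s')\,b_{1-s_j-\wt{s''}}(s''),
\]
where $\zeta_{j-1}$ has the parameters $\gamma_1,\ldots,\gamma_{j-1}$ and $\zeta_0=1$. The function $\rho$ is not continuous, but elements of $\cA$ can be applied to it. We write $Q\rho=0$ if $(Q\rho)(s)=0$ for all $s_j\in\CC$ whenever the real parts of the other variables exceed some constant.

The next lemma is a residue calculation of a familiar kind (cf.\ \cite{Zh,AET,MSV}).

\begin{lemma}\label{L-res}
If $Q\in\cA$ and $QY$ is entire, then $Q\rho=0$.
\end{lemma}

\begin{proof}
By \eqref{dict} and \eqref{int} we have $Y=\cM[G\prod_{i\leqslant j}(e^{\gamma_iy_i}-1)^{-1}]$. Hence, if all $\Re s_i>1$,
\[
Y(s)=\sum_{m_1,\ldots,m_j\geqslant1}L_1^{-s_1}\cdots L_j^{-s_j}B(L_j),\qquad B(x)=\cM\bigl[e^{-x\wt{t''}}G(t'')\bigr](s'').
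\]
Fix such an $s''$, a number $M>1$ and an integer $N>M+1$. The function $G$ is bounded on the orthant. So it differs there from $\sum_{\wt n<N}g_n(t'')^n$ by $O(\wt{t''}^N)$, and
\[
B(L_j)=\sum_{\nu=0}^{N-1}b_\nu(s'')L_j^{-\wt{s''}-\nu}+O(|L_j|^{-N}).
\]
The contribution of the error term to $Y$ is holomorphic in the disc $|s_j|<M$. By the Euler-Maclaurin formula,
\[
\sum_{m_j\geqslant1}(L_{j-1}+m_j\gamma_j)^{-w}-\frac1{\gamma_j(w-1)}
\]
is entire in $w$, and on each compact set it is $O((1+|L_{j-1}|)^C)$ for some $C$. Therefore, if $\Re s_1,\ldots,\Re s_{j-1}$ are large in terms of $s''$ and $N$, the function
\[
Y(s)-\frac{\zeta_{j-1}(s')}{\gamma_j}\sum_{\nu=0}^{N-1}\frac{b_\nu(s'')}{s_j+\wt{s''}+\nu-1}
\]
continues holomorphically to $|s_j|<M$. So at every point of this disc the residue of $Y$ in $s_j$ is $\rho(s)/\gamma_j$.

Apply this to the finitely many shifts in $Q$. Let $s_j$ be arbitrary, and let the real parts in $s''$ be large in terms of $Q$. Taking $M$ large, we obtain $(Q\rho)(s)=0$ when the real parts in $s'$ are large enough. Since $Q\rho$ is analytic in $s'$, the equality persists in a region of $s'$ which depends only on $Q$.
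\end{proof}

The main step is to find all difference equations of $\rho$. We do this by a Borel summation of the residues, which brings us back to Lemma \ref{L-free}.

\begin{lemma}\label{L-ann}
For $Q\in\cA$, we have $Q\rho=0$ if and only if $Q\in\cA D_j$.
\end{lemma}

\begin{proof}
For $i>j$ we have $\tau_i\bigl((s'')_n\bigr)=(s_i+n_i)(s'')_n$. Putting $\nu=-s_j-\wt{s''}$, we get
\[
(D_j\rho)(s)=\zeta_{j-1}(s')\,(s_j+\wt{s''}+\nu)\,b_\nu(s'')=0.
\]

Conversely, assume that $Q\rho=0$. The operator
\[
T_j^{-1}D_j=s_j-1+\sum_{i>j}s_iT_iT_j^{-1}
\]
is monic of degree one in $s_j$. Division with remainder gives
\[
Q=Q_1D_j+R,\qquad R=\sum_ap_a(s',s'')T^a,
\]
where the polynomials $p_a$ do not involve $s_j$. Then $R\rho=0$. Put $\bar a=(a_j,a'')$ and $c_a=p_a(s',s'')\zeta_{j-1}(s'+a')$. Since $s_j$ is arbitrary and $c_a$ does not depend on it, we have
\begin{equation}\label{rel}
\sum_ac_a\,b_{\mu-\wt{\bar a}}(s''+a'')=0\qquad\text{for every }\mu\in\CC.
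\end{equation}

Now let all $\Re s_i$ be large, and put $z=(s_j,s'')$. Let $\Sigma$ be the simplex given by $\omega_j,\ldots,\omega_r\geqslant0$ and $\omega_j+\cdots+\omega_r=1$, with the measure $d\omega=d\omega_{j+1}\cdots d\omega_r$ (a unit point mass if $j=r$). The function
\[
\psi(u;z)=u^{\wt z-1}\int_\Sigma G(u\omega'')\prod_{i=j}^r\frac{\omega_i^{s_i-1}}{\Gamma(s_i)}\,d\omega
\]
is real-analytic in $u>0$, because $G$ is holomorphic near the orthant. For small $u$, Dirichlet's integral gives the absolutely convergent expansion
\[
\psi(u;z)=\sum_{\nu=0}^\infty b_\nu(s'')\frac{u^{\wt z+\nu-1}}{\Gamma(\wt z+\nu)}.
\]
In $\sum_ac_a\psi(u;z+\bar a)$, the coefficient of $u^{\wt z+\mu-1}/\Gamma(\wt z+\mu)$ is thus the left-hand side of \eqref{rel}. So this sum vanishes for small $u$, and by analyticity for all $u>0$.

On the other hand, let $\widetilde\zeta(z)=\zeta_{r-j+1}(z;\gamma_j,\ldots,\gamma_r)$. The substitution $t_i=u\omega_i$, together with \eqref{dict} and \eqref{int}, shows that
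\[
\int_0^\infty\frac{\psi(u;z)}{e^{\gamma_ju}-1}\,du=(D_{j+1}\cdots D_r\widetilde\zeta)(z).
\]
Hence $RD_{j+1}\cdots D_r$ annihilates $\zeta_{j-1}(s')\widetilde\zeta(z)$. By Lemma \ref{L-free}, the products of monomials with shifts of $\zeta_{j-1}$ are linearly independent over $\CC$, and likewise for $\widetilde\zeta$. The two factors have separate variables, so the same holds for their product. Thus $RD_{j+1}\cdots D_r=0$, and $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-all}]
If $P=Q\Delta$, then $P\zeta_r=Q\Xi_r$ is entire by Proposition \ref{P-Xi}. Conversely let $P\zeta_r$ be entire. Suppose that $P=QD_{j+1}\cdots D_r$, which is trivially true for $j=r$. Then $QY$ is entire, so $Q\in\cA D_j$ by Lemmas \ref{L-res} and \ref{L-ann}. Descending induction on $j$ gives $P\in\cA\Delta$. Uniqueness follows from Lemma \ref{L-free}, since $\cA$ has no zero divisors.
\end{proof}

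\section{The shortest desingularization}\label{S-short}

We now answer the second question of Problem \ref{prob}.

\begin{theorem}\label{T-short}
Let $P\in\cA$ be non-zero, and assume that $P\zeta_r$ is entire. Then
\[
\#P\geqslant C_r=\frac1{r+1}\binom{2r}r,\qquad \deg P\geqslant r,
\]
and $\Delta$ attains both bounds. Moreover $\#P=C_r$ if and only if
\[
P=\begin{cases}p(s)T^a\Delta&(r\neq2),\\ p(s)T^a\bigl(\tau_1^n-(-\tau_2)^n\bigr)\tau_2&(r=2),\end{cases}
\]
with a non-zero polynomial $p$, $a\in\CC^r$ and $n\in\NN$.
\end{theorem}

The proof reduces to a statement about commuting variables. For a Laurent polynomial $f$, let $\#f$ be its number of terms. A monomial may carry any non-zero coefficient.

\begin{lemma}\label{L-sparse}
Let $F$ be a field of characteristic $0$, and let $k\in\NN_0^r$. Let $f$ be a non-zero multiple of $y^k=y_1^{k_1}\cdots y_r^{k_r}$ in $F[t_1^{\pm1},\ldots,t_r^{\pm1}]$.
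\begin{enumerate}[{\rm (i)}]
\item We have $\#f\geqslant\#y^k$.
\item Assume that $k=\one$ and that equality holds. If $r\ne2$, then $f$ is a monomial times $y_1\cdots y_r$. If $r=2$, then $f$ is a monomial times $t_1^n-(-t_2)^n$ for some $n\in\NN$.
\end{enumerate}
\end{lemma}

For a power of $y_1$ alone, (i) is due to D'Angelo and Lebl \cite{DL}, who also argue by induction on the number of variables. We use the lemma of Haj\'os \cite{Ha}: in characteristic $0$, a non-zero polynomial with a root $\alpha\neq0$ of multiplicity at least $\kappa$ has at least $\kappa+1$ terms. Indeed, if $\sum_{i=1}^Nc_ix^{n_i}$ had such a root with $N\leqslant\kappa$, then $\sum_ic_i\alpha^{n_i}n_i^h=0$ for $0\leqslant h<N$. This contradicts the non-vanishing of the Vandermonde determinant.

\begin{proof}
We use induction on $r$. The case $r=1$ is trivial, so let $r\geqslant2$. After multiplying by a monomial we may assume that $f/y^k$ is a polynomial. Put $w=y_2^{k_2}\cdots y_r^{k_r}$ and write
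\[
f/w=\sum_nh_nt_1^n,\qquad h_n\in F[t_2,\ldots,t_r].
\]
For $h_n\ne0$ let $v_n$ be the exponent of $y_2$ in $h_n$, and let $\mu$ be the least value of $n+v_n$.

Use $t_1,y_2,t_3,\ldots,t_r$ as variables. The part of $f/w$ of lowest total degree in $t_1,y_2$ is
\[
\sum_{n+v_n=\mu}c_n(t_3,\ldots,t_r)\,t_1^ny_2^{v_n},\qquad c_n\neq0.
\]
It is divisible by $(t_1+y_2)^{k_1}$, since this factor of $f/w$ is homogeneous in $t_1,y_2$. Put $y_2=1$ and apply the lemma of Haj\'os over $F(t_3,\ldots,t_r)$. We find that at least $k_1+1$ indices $n$ occur in the sum. Their exponents $v_n=\mu-n$ are distinct. So there are distinct indices $n_0,\ldots,n_{k_1}$ such that $h_{n_i}$ is a non-zero multiple of $y_2^i$. The induction hypothesis gives
\begin{equation}\label{count}
\#f\geqslant\sum_{i=0}^{k_1}\#(h_{n_i}w)\geqslant\sum_{i=0}^{k_1}\#(y_2^iw)=\#\bigl((t_1+y_2)^{k_1}w\bigr),
\end{equation}
which proves (i).

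Under the assumption of (ii), it follows from \eqref{count} that exactly two powers of $t_1$ occur in $f$. As $f$ vanishes at $t_1=-y_2$, we have
\[
f=h\,t_1^{m}\bigl(t_1^n-(-y_2)^n\bigr),
\]
where $n\geqslant1$ and $h\in F[t_2,\ldots,t_r]$ is a multiple of $w=y_2\cdots y_r$. Thus
\[
\#h+\#(y_2^nh)=\#w+\#(y_2w).
\]
If $r=2$, then $h$ is a monomial and we are done. Let $r\geqslant3$. Then
\[
\#(y_2^nw)=\sum_{i=0}^{n+1}\#(y_3^i\cdot y_3\cdots y_r)
\]
is strictly increasing in $n$. So (i) forces $n=1$, $\#h=\#w$ and $\#(y_2h)=\#(y_2w)$. For $r\geqslant4$, the quotient $h/w$ is a monomial by induction. For $r=3$, induction shows that $h$ is a monomial times $t_2^\nu-(-t_3)^\nu$. If $\nu\geqslant2$, then $\#(y_2h)=4$, whereas $\#(y_2w)=3$. Hence $\nu=1$, and again $h/w$ is a monomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-short}]
By Theorem \ref{T-all} we have $P=Q\Delta$ with $Q\neq0$, so $\deg P=\deg Q+r\geqslant r$. Let $F=\CC(s)$, and define
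\begin{equation}\label{sigma}
\sigma:\cA_\ZZ\longrightarrow F[t_1^{\pm1},\ldots,t_r^{\pm1}],\qquad \sum_ap_a(s)T^a\longmapsto\sum_a\frac{p_a(s)}{(s)_a}\,t^a.
\end{equation}
This additive map preserves the number of terms. We have $T^a\tau_j=(s_j+a_j)T^{a+e_j}$ and $(s)_{a+e_j}=(s_j+a_j)(s)_a$. Hence $\sigma(R\tau_j)=\sigma(R)t_j$ for all $R\in\cA_\ZZ$, and $\sigma(R\Delta)=\sigma(R)y_1\cdots y_r$.

Write $Q=\sum_cT^cQ_c$, where the $c$ are distinct modulo $\ZZ^r$ and the $Q_c\in\cA_\ZZ$ are non-zero. By Lemma \ref{L-sparse}(i),
\[
\#P=\sum_c\#\bigl(\sigma(Q_c)y_1\cdots y_r\bigr)\geqslant\#(y_1\cdots y_r)=C_r.
\]
Suppose that equality holds. Then there is only one $c$, and Lemma \ref{L-sparse}(ii) applies. For $r\neq2$ it shows that $\#Q=1$, as required. For $r=2$ it shows that
\[
Q=p(s)T^a\sum_{i=0}^{n-1}\tau_1^i(-\tau_2)^{n-1-i}
\]
with a rational function $p$. Both $(s_1+a_1)_{n-1}\,p$ and $(s_2+a_2)_{n-1}\,p$ are polynomials, so $p$ is a polynomial. Conversely, the operators in the statement lie in $\cA\Delta$ and have length $C_r$.
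\end{proof}

\begin{corollary}\label{C-inf}
Let $1\leqslant N<C_r$. Let $a^{(1)},\ldots,a^{(N)}\in\CC^r$ be distinct, and let $f_1,\ldots,f_N$ be non-zero rational functions. Then $\sum_if_i(s)\zeta_r(s+a^{(i)})$ has infinitely many singular hyperplanes.
\end{corollary}

\begin{proof}
After clearing denominators, the polar set is a union of hyperplanes. If their number were finite, a further polynomial factor would make the sum entire, contrary to Theorem \ref{T-short}.
\end{proof}

\begin{remark}
In \cite[Theorem 3.8]{FKMT1} all shifts satisfy $\wt a=0$, so the weight is preserved. The function $\Xi_r(s-\one)$ has the same property. Thus the bound $C_r$ is attained under this restriction as well.
\end{remark}

To measure the improvement, we count the terms of the earlier formula.

\begin{proposition}\label{P-Sch}
The number of terms in the expression \eqref{comb} of $\zeta_r^{\rm des}$ is the little Schr\"oder number
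\[
S_r=\sum_{k=1}^r\frac1r\binom rk\binom r{k-1}2^{r-k}.
\]
\end{proposition}

\begin{proof}
The expression is unique by Lemma \ref{L-free}, so we may use \eqref{des}. The product there is a sum of terms $\pm T^{-\epsilon}$, one for each $\eta\in\{0,1\}^{r-1}$, where $\epsilon_1+\cdots+\epsilon_j=j+\eta_j$ for $j<r$ and $\wt\epsilon=r$. We have $T^{-\epsilon}\tau^l=(s-\epsilon)_lT^{l-\epsilon}$, and the leading monomial $s^l$ determines $l$. So no cancellation occurs, and we must count the distinct vectors $l-\epsilon$ with $l\in\Lambda_r$.

Put $n_j=l_1+\cdots+l_j$. Giving $l-\epsilon$ is equivalent to giving $(n_j-\eta_j)_{j<r}$. If $\eta_j=1$ and $l_j>0$, we may replace $(n_j,\eta_j)$ by $(n_j-1,0)$. Repeating this, we reach a pair $(l,\eta)$ in which $\eta_j=1$ implies $l_j=0$. Such a pair is determined by $l-\epsilon$, because $n_j=\max(n_{j-1},n_j-\eta_j)$. As $l_r>0$, a vector $l$ with $k$ non-zero entries belongs to $2^{r-k}$ such pairs. These vectors encode the Dyck paths with $k$ peaks, whose number is the Narayana number $\frac1r\binom rk\binom r{k-1}$ (see \cite[Chapter 6]{St}).
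\end{proof}

It is classical that $S_r^{1/r}\to3+2\sqrt2$, while $C_r^{1/r}\to4$.

\section{Multiple zeta-functions of Hurwitz-Lerch type}\label{S-HL}

Let $0<|\xi_k|\leqslant1$ and $\Re\beta_j>0$ for $1\leqslant k\leqslant r$ and $1\leqslant j\leqslant d$. Let $\ell_k=\sum_{j=1}^d\gamma_{jk}t_j$ be admissible forms. Following \cite{FKMT2}, we consider
\[
Z(s)=\sum_{m\in\NN_0^r}\xi_1^{m_1}\cdots\xi_r^{m_r}\prod_{j=1}^d\Bigl(\beta_j+\sum_{k=1}^r\gamma_{jk}m_k\Bigr)^{-s_j}.
\]
(That paper also allows purely imaginary $\gamma_{jk}\neq0$, which we exclude.) For large $\Re s_j$ we have
\[
Z=\cM[H],\qquad H=e^{-\beta\cdot t}\prod_{k=1}^r\frac1{1-\xi_ke^{-\ell_k}}.
\]
Put $\delta(t)=\prod_{\xi_k=1}\ell_k(t)$ and $\Delta_Z=\delta(\tau_1,\ldots,\tau_d)$.

\begin{theorem}\label{T-HL}
The function $\Delta_ZZ$ is entire and not identically zero. Moreover, the following hold for $P\in\cA_\ZZ$.
\begin{enumerate}[{\rm (i)}]
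\item The function $PZ$ is entire for every choice of $\beta$ if and only if $P\in\cA_\ZZ\Delta_Z$.
\item Fix $\beta$, and assume that no two of the forms $\ell_k$ with $\xi_k=1$ are proportional. Then $PZ$ is entire if and only if $PZ=Q\Delta_ZZ$ for some $Q\in\cA_\ZZ$.
\item Assume in addition that $(\gamma_{jk})$ has rank $d$. Then $PZ$ is entire if and only if $P\in\cA_\ZZ\Delta_Z$. The least length of such a non-zero $P$ is the least number of terms of a non-zero multiple of $\delta$ in $\CC[t]$.
\end{enumerate}
\end{theorem}

We first prove a converse of Lemma \ref{L-ent}.

\begin{lemma}\label{L-conv}
If $K\in\cK$ and $\cM[K]$ is entire, then $K$ is holomorphic at the origin.
\end{lemma}

\begin{proof}
Write $K=G/\prod_\ell\ell^{M_\ell}$ with $G\in\cS$ and pairwise non-proportional admissible forms $\ell$. By unique factorization it suffices to show that each $\ell^{M_\ell}$ divides the germ of $G$ at $0$. By \eqref{dict}, multiplying $K$ by a polynomial preserves the hypothesis. So we may assume that $K=G/\ell^M$, and that $\ell$ involves $t_d$.

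Let a prime denote the first $d-1$ coordinates. Each derivative of $K$ is $O((1+t_d^{-B})e^{-\eta\wt t})$ for some $B$. Hence, for $n\in\NN_0^{d-1}$, the identity
\[
\cM[K](s)=\cM[(-\partial')^{n+\one}K](s'+n+\one,s_d)
\]
holds, with a convergent integral on the right, when $\Re s_j>-n_j-1$ for $j<d$ and $\Re s_d$ is large. At $s'=-n$ it reads
\[
\cM[K](-n,s_d)=\frac1{\Gamma(s_d)}\int_0^\infty((-\partial')^nK)(0,t_d)\,t_d^{s_d-1}\,dt_d.
\]
A non-zero term in $t_d^{-i}$, $i\geqslant1$, in the Laurent series of $((\partial')^nK)(0,t_d)$ would produce a pole at $s_d=i$. So there is no such term, and the expansion of $K$ in $\CC((t_d))[[t']]$ lies in $\CC[[t]]$. Thus $\ell^M$ divides the Taylor series of $G$. Taking $\ell$ as a coordinate, we see that it divides the germ.
\end{proof}

Let $W$ be the Weyl algebra of differential operators with polynomial coefficients on a finite-dimensional complex vector space $V$. It is a Noetherian domain, so any two non-zero elements have a non-zero common left multiple (see \cite{Co}).

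\begin{lemma}\label{L-Weyl}
Let $b$ be a linear form on $V$, and let $\lambda_1,\ldots,\lambda_n$ be non-zero linear forms which span $V^*$. For non-zero constants $\xi_k$ put
\[
\Phi=e^{-b}\prod_{k=1}^n\frac1{1-\xi_ke^{-\lambda_k}}.
\]
Let $R\in W$.
\begin{enumerate}[{\rm (a)}]
\item If $R\Phi=0$, then $R=0$.
\item Assume that no two of the $\lambda_k$ with $\xi_k=1$ are proportional. If $R\Phi$ is holomorphic at the origin, then $R\in W\prod_{\xi_k=1}\lambda_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the meromorphic functions which are annihilated by some non-zero element of $W$. They are closed under addition, since common left multiples exist. They are closed under multiplication by $e^\lambda$ for linear $\lambda$, since $e^\lambda We^{-\lambda}=W$. Suppose that $\Phi$ is one of them. Renumber so that $x_i=\lambda_i$ ($i\leqslant\dim V$) are coordinates. Multiplying $\Phi$ by $e^b$ and by the remaining denominators, we see that
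\[
\prod_ih_i(x_i),\qquad h_i(x)=\frac1{1-\xi_ie^{-x}},
\]
is one of them too. But $h_i^{(m)}$ has a pole of order exactly $m+1$ at each of the infinitely many poles of $h_i$. So the functions $x^lh_i^{(m)}(x)$, with $l,m\in\NN_0$, are linearly independent. Their products in separate variables are then independent as well, a contradiction.

(b) Let $\xi_k=1$, and take linear coordinates $(x,u)$ with $x=\lambda_k$. Near a general point of the hyperplane $x=0$ we have $\Phi=\Phi_0(u)/x+{}$a holomorphic function. Any other form $\lambda_i$ proportional to $x$ has $\xi_i\ne1$, and contributes a non-zero constant factor to $\Phi_0$. The remaining forms span the dual of the hyperplane. Hence (a) applies to $\Phi_0$.

As in the usual proof of Kashiwara's theorem (see \cite{Co}), write
\[
R=R'x+\sum_i\partial_x^iR_i(u,\partial_u),\qquad R'\in W.
\]
The polar part of $R\Phi$ along $x=0$ is $\sum_i(-1)^ii!\,x^{-i-1}R_i\Phi_0$. It vanishes near the origin, so every $R_i\Phi_0$ is zero. By (a) all $R_i=0$, that is, $R\in W\lambda_k$. Now write $R$ uniquely as $\sum_\alpha\partial^\alpha p_\alpha$, with polynomials $p_\alpha$ on the right. We have shown that each $\lambda_k$ with $\xi_k=1$ divides every $p_\alpha$. These forms are pairwise coprime, so their product does too.
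\end{proof}

\begin{proof}[Proof of Theorem \ref{T-HL}]
Each $\ell_k$ maps $[0,\infty)^d$ into a closed sector $|\arg z|\leqslant\theta<\pi/2$. The functions $z/(1-e^{-z})$ and $1/(1-\xi_ke^{-z})$ with $\xi_k\neq1$ are holomorphic near this sector, and all their derivatives have at most polynomial growth on it. Hence $\delta H\in\cS$. By Lemma \ref{L-ent}, the function $\Delta_ZZ=\cM[\delta H]$ is entire, and its value at $0$ is $\prod_{\xi_k\neq1}(1-\xi_k)^{-1}\neq0$. This also proves the ``if'' parts.

Let $V=\CC^d$. The assignment $t_j\mapsto\tau_j$, $\partial_j\mapsto-T_j^{-1}$ defines a ring homomorphism $W\to\cA_\ZZ$. Its image contains all $T_j^{-1}$ and all $s_j=\tau_jT_j^{-1}$. Replacing $P$ by $T^{-N\one}P$ with $N$ large, we may assume that $P$ is the image of some $R\in W$. Then $PZ=\cM[RH]$. By Lemma \ref{L-conv}, if $PZ$ is entire then $RH$ is holomorphic at the origin.

(i) Put $H_0=e^{\beta\cdot t}H$, and write the composite operator $R\circ H_0$ as $\sum_\alpha f_\alpha(t)\partial^\alpha$. Then $RH=e^{-\beta\cdot t}\sum_\alpha(-\beta)^\alpha f_\alpha$. This is holomorphic at $0$ for all $\beta$ in an open set, so each $f_\alpha$ is. Since $\delta H_0$ is holomorphic and non-zero at $0$, the coefficients of
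\[
R\circ\delta^{-1}=(R\circ H_0)\circ(\delta H_0)^{-1}
\]
are holomorphic at $0$. They also lie in $\CC[t,\delta^{-1}]$, and every linear factor of $\delta$ vanishes at $0$. So they are polynomials, and $R\in W\delta$.

(ii) Take linear coordinates $(x,w)$ such that the $x_i$ form a basis of the span of $\ell_1,\ldots,\ell_r$. Then $H=e^{-c\cdot w}\Phi(x)$ with $\Phi$ as in Lemma \ref{L-Weyl}. Each $\partial_{w_i}$ acts on $H$ by a scalar, so
\[
RH=\sum_\alpha w^\alpha R_\alpha(x,\partial_x)H=e^{-c\cdot w}\sum_\alpha w^\alpha R_\alpha\Phi
\]
for finitely many operators $R_\alpha$ with polynomial coefficients. Each $R_\alpha\Phi$ is therefore holomorphic at $0$. Lemma \ref{L-Weyl}(b) gives $R_\alpha\in W\delta$. Hence $RH\in W\delta H$, and we apply $\cM$.

(iii) Here there is no variable $w$, and Lemma \ref{L-Weyl}(b) gives $R\in W\delta$ directly. The map \eqref{sigma}, taken in $d$ variables, sends $Q\Delta_Z$ to $\sigma(Q)\delta$. Specializing $s$ to a general point, we obtain a non-zero multiple of $\delta$ over $\CC$ with the same number of terms. Negative exponents are removed by a monomial factor. Conversely, for $q\in\CC[t]$ the operator $q(\tau)\Delta_Z$ has length $\#(q\delta)$.
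\end{proof}

\section{Examples}\label{S-ex}

\begin{example}
For $r=1$ and $\gamma_1=1$ we have $\Xi_1(s)=s\zeta(s+1)$. For $r=2$, formula \eqref{des} reads
\[
\zeta_2^{\rm des}(s_1,s_2)=\Xi_2(s_1-1,s_2-1)-\Xi_2(s_1-2,s_2).
\]
Thus the three-term formula of \cite{FKMT1} is the difference of two entire functions with two terms each. If $\gamma_1=\gamma_2=1$, then \eqref{values} gives
\[
\Xi_2(-k,-l)=(-1)^{k+l}\sum_{\nu=0}^l\binom l\nu B_{k+\nu}B_{l-\nu}\qquad(k,l\in\NN_0),
\]
where $t/(e^t-1)=\sum B_nt^n/n!$. In particular $\zeta_2^{\rm des}(0,-2)=\frac1{20}+\frac1{180}=\frac1{18}$, which is the value found in \cite{FKMT1}.
\end{example}

\begin{example}
For $r=3$ we have
\begin{align*}
\Xi_3(s)&=s_1s_2s_3\,\zeta_3(s_1+1,s_2+1,s_3+1)+s_1(s_3)_2\,\zeta_3(s_1+1,s_2,s_3+2)\\
&\quad+(s_2)_2s_3\,\zeta_3(s_1,s_2+2,s_3+1)+2s_2(s_3)_2\,\zeta_3(s_1,s_2+1,s_3+2)\\
&\quad+(s_3)_3\,\zeta_3(s_1,s_2,s_3+3).
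\end{align*}
Up to a shift and a polynomial factor, this is the only non-zero entire combination with at most five terms.
\end{example}

\begin{example}
The Euler-Zagier-Lerch series of \cite{FKMT1} is obtained by inserting $\xi_1^{m_1}\cdots\xi_r^{m_r}$ into \eqref{EZ}. It is a constant multiple of a series $Z$ with $\ell_k=\gamma_ky_k$. By Theorem \ref{T-HL}(iii), its entire combinations with integer shifts are given by the left multiples of $\prod_{\xi_k=1}D_k$. By Lemma \ref{L-sparse}(i), this operator is shortest.

Theorem \ref{T-HL}(ii) applies to the Mordell-Tornheim zeta-functions, where $\ell_k=t_k+t_{r+1}$. It also applies to the zeta-function of any root system, because the variable attached to the $k$th simple root occurs in $\ell_k$ only.
\end{example}

The last two examples mark the limits of the extension.

\begin{example}
The hypothesis of Theorem \ref{T-HL}(ii) cannot be omitted. Take
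\[
Z(s)=\sum_{m_1,m_2\geqslant0}(1+m_1+m_2)^{-s}=\zeta(s-1),\qquad \Delta_Z=s(s+1)T^2.
\]
The function $(s-2)Z(s)$ is entire. If it were $Q\Delta_ZZ$, then Lemma \ref{L-free} would give $s-2=Q\Delta_Z$, which is impossible by degree. We do not classify the entire combinations for a fixed $\beta$ when this hypothesis fails.
\end{example}

\begin{example}
The generator $\Delta_Z$ need not be shortest. Let $d=r=3$, let all $\xi_k=1$, and take
\[
\delta=(t_1+t_2)(t_2+t_3)(t_3+t_1).
\]
Then $\Delta_Z$ has length $7$, while the multiple $(t_1^2-t_2^2)(t_2^2-t_3^2)(t_3^2-t_1^2)$ of $\delta$ has $6$ terms. The Newton polytope of any non-zero multiple of $\delta$ has a hexagon as a Minkowski summand, and so has at least six vertices. By Theorem \ref{T-HL}(iii), the least length is exactly $6$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AET} S. Akiyama, S. Egami and Y. Tanigawa, \emph{Analytic continuation of multiple zeta-functions and their values at non-positive integers}, Acta Arith. \textbf{98} (2001), 107--116.

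\bibitem{Co} S. C. Coutinho, \emph{A primer of algebraic $D$-modules}, Cambridge University Press, 1995.

\bibitem{DL} J. P. D'Angelo and J. Lebl, \emph{Pfister's theorem fails in the Hermitian case}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1151--1157; arXiv:1010.3215.

\bibitem{FKMT1} H. Furusho, Y. Komori, K. Matsumoto and H. Tsumura, \emph{Desingularization of complex multiple zeta-functions}, Amer. J. Math. \textbf{139} (2017), 147--173; arXiv:1508.06920.

\bibitem{FKMT2} H. Furusho, Y. Komori, K. Matsumoto and H. Tsumura, \emph{Desingularization of multiple zeta-functions of generalized Hurwitz-Lerch type and evaluation of $p$-adic multiple $L$-functions at arbitrary integers}, RIMS K\^oky\^uroku Bessatsu \textbf{B68} (2017), 27--66; arXiv:1404.4758.

\bibitem{Ha} G. Haj\'os, \emph{Solution of Problem 41} (in Hungarian), Mat. Lapok \textbf{4} (1953), 40--41.

\bibitem{Ko} N. Komiyama, \emph{An equivalence between desingularized and renormalized values of multiple zeta functions at negative integers}, Int. Math. Res. Not. (2019), 551--577.

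\bibitem{KS} N. Komiyama and T. Shinohara, \emph{Shuffle product of desingularized multiple zeta functions at integer points}, J. Algebra \textbf{684} (2025), 394--440.

\bibitem{Ma} K. Matsumoto, \emph{The analytic continuation and the asymptotic behaviour of certain multiple zeta-functions I}, J. Number Theory \textbf{101} (2003), 223--243.

\bibitem{MSV} J. Mehta, B. Saha and G. K. Viswanadham, \emph{Analytic properties of multiple zeta functions and certain weighted variants, an elementary approach}, J. Number Theory \textbf{168} (2016), 487--508.

\bibitem{St} R. P. Stanley, \emph{Enumerative combinatorics, Vol.\ 2}, Cambridge University Press, 1999.

\bibitem{Zh} J. Zhao, \emph{Analytic continuation of multiple zeta functions}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1275--1283.

\end{thebibliography}

\end{document}
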